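\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{conv}{Convention}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\bL}{\overline{\Lambda}}
\newcommand{\bR}{\overline{R}}
\newcommand{\bD}{\overline{D}}

\begin{document}

\title{The isomorphism problem for one-relator soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $d\geq 3$ and $n\geq 7$, the isomorphism problem is unsolvable for groups given by $n$ generators and one relation in the variety of soluble groups of derived length at most $d$. One cannot even decide whether such a group is free in the variety. This remains so for a family of torsion-free, residually finite groups that have uniformly solvable word problem and the same finite quotients as a free soluble group. The proof also shows that primitive elements of the free soluble group of rank $n$ and derived length $d$ cannot be recognized by an algorithm.
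\end{abstract}

\maketitle

\section*{Introduction}

For more than fifty years, Dehn's decision problems have been used to measure the distance between polycyclic groups and soluble groups in general. The isomorphism problem is solvable for polycyclic groups, by a theorem of Segal \cite{Se90}. Kirkinskii and Remeslennikov showed that it is unsolvable for groups that are finitely presented in the variety of soluble groups of derived length at most $d$, when $d\geq 7$ \cite{KR75}. Baumslag, Gildenhuys and Strebel reached the same conclusion for finitely presented soluble groups of derived length three \cite{BGS85}. These constructions use many defining relations.

At the other extreme lie the groups with a single relation. Let $F$ be a free group of rank $n$, with derived series $F=F^{(0)}\geq F^{(1)}\geq\cdots$, and let $S_{n,d}=F/F^{(d)}$ be the free soluble group. The \emph{one-relator soluble group} with relator $r\in F$ is
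\[ G(r)=F/F^{(d)}\ncl{r}, \]
where $\ncl{r}$ is the normal closure of $r$. Romanovskii proved a Freiheitssatz for these groups \cite{Ro72}, and Kargapolov proposed their algorithmic study by asking about their word problem (see the section on soluble groups in \cite{BMS02}). Our subject is their isomorphism problem, on which we know of no earlier result for $d\geq 3$. Its simplest instance is to decide whether $G(r)\cong S_{n-1,d}$. This isomorphism certainly holds when $r$ is \emph{primitive} in $S_{n,d}$, that is, when an automorphism of $S_{n,d}$ sends $r$ to a free generator.

In the variety of all groups that instance was solved by Whitehead \cite{Wh36}: for $r\neq 1$ the group $F/\ncl{r}$ is free exactly when $r$ is primitive in $F$, and primitivity is decidable. Primitivity is also decidable in free metabelian groups. Indeed, by the work of Timoshenko \cite{Ti92} and Roman'kov \cite{Rk91}, it is equivalent there to the solvability of the equation
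\begin{equation}\label{eq:unimodular}
\frac{\partial r}{\partial x_1}\beta_1+\dots+\frac{\partial r}{\partial x_n}\beta_n=1
\end{equation}
in a ring of Laurent polynomials, the coefficients being the Fox derivatives of $r$.

In this article we show that the answer changes from derived length three on. We fix $d\geq 3$ and $n\geq 7$, and attach a word $r_\tau$ to each finite system of tiles $\tau$. The word $r_\tau$ turns out to be primitive in $S_{n,d}$ when $\tau$ does not tile the plane, whereas $G(r_\tau)$ needs $n$ generators when it does (Theorem \ref{main}). We then study the finite quotients of these groups (Propositions \ref{residual} and \ref{genus}). The outcome is that the isomorphism problem for one-relator soluble groups is unsolvable, even when one group is $S_{n-1,d}$ and the other is torsion-free, residually finite, and has the same finite quotients as $S_{n-1,d}$ (Corollary \ref{iso}). A single algorithm solves the word problem in all our examples, so that the result is not of the Adian--Rabin type. We also deduce that the analogue of Whitehead's algorithm does not exist for $S_{n,d}$ (Corollary \ref{whitehead}).

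The closest earlier work is that of Umirbaev \cite{Um95}, who used Fox derivatives and one-sided ideals of group rings to prove that subgroup membership is undecidable in free soluble groups of derived length at least three. Tilings were applied to metabelian groups by Lohrey and Steinberg \cite{LS11}, and were encoded by shift-invariant polynomial equations by Pogudin, Scanlon and Wibmer \cite{PSW20}. Relators that are congruent to a generator go back to Baumslag's parafree groups \cite{Ba67}. Our automorphisms are modelled on the reduction of a unimodular row with a spare entry, as in Bass \cite{Bs64}. We do not treat the ranks $n\leq 6$, and it would be interesting to know the least rank for which our conclusions hold.

\section{Preliminaries}

We write $[g,h]=ghg^{-1}h^{-1}$. Let $R$ be a normal subgroup of $F$ and let $k\geq 0$ be an integer. We put
\begin{equation}\label{eq:setting}
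H=F/R'R^k,\qquad M=R/R'R^k,\qquad B=(\Z/k\Z)[F/R],
\end{equation}
where $R'=[R,R]$ and $R^k$ is generated by the $k$-th powers in $R$, so that $R^0=1$. Conjugation makes the abelian normal subgroup $M$ of $H$ a left $B$-module: $g\cdot m=gmg^{-1}$.

The row of Fox derivatives \cite{Fo53} is the unique map $D\colon F\to B^n$ that sends the free generators to the standard basis vectors and satisfies
\[ D(gh)=D(g)+gD(h). \]
Its restriction to $R$ is a homomorphism, and $D(gmg^{-1})=gD(m)$ for $m\in R$. Hence $D$ is well defined on $H$, and it is $B$-linear on $M$. A row in $B^n$ is \emph{unimodular} if its entries generate $B$ as a right ideal, as in \eqref{eq:unimodular}.

Three classical results will be used.
\begin{itemize}
\item When $k=0$, the map $D$ is injective on $M$ (Magnus \cite{Ma39}).
\item A free soluble group is residually a finite $p$-group, for every prime $p$ (Gruenberg \cite{Gr57}).
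\item The integral group ring of a free soluble group is an Ore domain. This holds for all poly-(torsion-free abelian) groups; see \cite[Proposition 2.5]{COT03}.
\end{itemize}

The first lemma is our source of automorphisms.

\begin{lemma}\label{transvection}
In the setting \eqref{eq:setting}, let $w,w'\in H$ satisfy $w'w^{-1}\in M$. If there is a column $\beta\in B^n$ with $D(w)\beta=D(w')\beta=1$, then an automorphism of $H$ sends $w$ to $w'$.
\end{lemma}

\begin{proof}
Put $m=w'w^{-1}$. Since $D(w')=D(m)+D(w)$, we have $D(m)\beta=0$. The map $\delta\colon H\to M$ given by $\delta(g)=(D(g)\beta)\cdot m$ satisfies $\delta(gh)=\delta(g)\,g\delta(h)g^{-1}$. As $M$ is abelian, both
\[ \alpha(g)=\delta(g)g\qquad\text{and}\qquad \alpha'(g)=\delta(g)^{-1}g \]
are endomorphisms of $H$. They fix the submodule $B\cdot m$ pointwise, because $D(\lambda\cdot m)\beta=\lambda D(m)\beta=0$. This submodule contains the image of $\delta$, so $\alpha$ and $\alpha'$ are mutually inverse. Finally $\alpha(w)=mw=w'$.
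\end{proof}

\begin{conv}
The integers $d\geq 3$ and $n\geq 7$ are fixed for the rest of the paper. Seven of the free generators of $F$ are named $x,y,z_0,z_1,z_2,z_3,z_4$. We write $D_i$ for the coordinate of $D$ that corresponds to $z_i$, and $e_i=D(z_i)$.
\end{conv}

All our relators will be congruent to $z_0$ modulo $F^{(d-1)}$. To describe the groups that they define, put
\[ \bR=F^{(d-1)}\ncl{z_0},\qquad \bG=F/\bR\cong S_{n-1,d-1},\qquad \bL=\Z\bG, \]
and let $\bD\colon F\to\bL^n$ be the row of Fox derivatives for $R=\bR$ and $k=0$.

\begin{lemma}\label{structure}
Let $r\in F^{(d-1)}z_0$.
\begin{enumerate}
\item A word $w\in F$ is trivial in $G(r)$ if and only if $w\in\bR$ and $\bD(w)\in\bL\,\bD(r)$.
\item If $G(r)$ can be generated by $n-1$ elements, then $\bD(r)$ is unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\bR=F^{(d-1)}\ncl{r}$, hence $\bR'\ncl{r}=F^{(d)}\ncl{r}$. Thus $G(r)$ is the quotient of $F/\bR'$ by the cyclic submodule of $\bR/\bR'$ generated by $r$, and the theorem of Magnus applies.

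(2) Let $N=\bL^n/\bL\,\bD(r)$. By (1), the map $\bD$ induces a map $\partial\colon G(r)\to N$ with $\partial(gh)=\partial(g)+g\partial(h)$, and the image of $\partial$ generates $N$. Therefore $n-1$ generators of $G(r)$ yield an epimorphism $\pi\colon\bL^{n-1}\to N$.

Let $K$ be the skew field of fractions of $\bL$. The row $\bD(r)$ is non-zero, since its $z_0$-entry has augmentation $1$. So $K\otimes_{\bL}N$ has dimension $n-1$, and the epimorphism $K\otimes\pi$ is an isomorphism. Since $\bL^{n-1}$ embeds in $K^{n-1}$, the map $\pi$ is injective and $N$ is free. Consequently $\bL\,\bD(r)$ is a direct summand of $\bL^n$. It is free on $\bD(r)$ because $\bL$ is a domain. There is thus a linear map $\bL^n\to\bL$ that sends $\bD(r)$ to $1$, which is the assertion.
\end{proof}

We end this section with the combinatorial problem that will be encoded.

\begin{defn}
A \emph{tile system} is a triple $\tau=(C,A_1,A_2)$, where $C$ is a finite non-empty set of integers $\geq 2$ and $A_1,A_2\subseteq C\times C$. A \emph{tiling} is a map $c\colon\Z^2\to C$ such that
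\[ \bigl(c(i,j),c(i+1,j)\bigr)\in A_1,\qquad \bigl(c(i,j),c(i,j+1)\bigr)\in A_2 \]
for all $i,j$. It is \emph{periodic} if it is invariant under a subgroup of finite index of $\Z^2$.
\end{defn}

A set of Wang tiles becomes a tile system once its tiles are numbered. Berger \cite{Be66} proved that no algorithm decides whether a tile system has a tiling. He also constructed an \emph{aperiodic} system, that is, one which has a tiling but no periodic tiling.

\section{The characterization theorem for the relators $r_\tau$}

We begin by fixing three words that do not depend on the tile system. Choose
\[ l\in\langle x,y\rangle^{(d-2)}\setminus\langle x,y\rangle^{(d-1)}, \]
and let $a,b$ be two members of a basis of the non-abelian free group $\langle z_1,z_2\rangle^{(d-3)}$. For $d=3$ one may take $l=[x,y]$, $a=z_1$ and $b=z_2$. The words $a$ and $b$ commute modulo $F^{(d-2)}$.

Let $\Lambda=\Z[F/F^{(d-1)}]$, and write $l_g=glg^{-1}$ for $g\in F$. In $\Lambda$ the elements $l_g$ commute with each other, and $l_g$ depends only on the class of $g$ modulo $F^{(d-2)}$. We keep the same notation for the images of words in $\Lambda$ and in its quotients. For $0\leq i\leq 4$ put
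\[ m_i=[l_{z_i},l]\in F^{(d-1)},\qquad u_i=(1-l)(1-l_{z_i})\in\Lambda. \]
If two words $g,h$ commute in $\Lambda$, then $D([g,h])=(1-h)D(g)+(g-1)D(h)$. Moreover $D(l_{z_i})=(1-l_{z_i})e_i+z_iD(l)$. Hence, in $\Lambda^n$,
\begin{equation}\label{eq:Dm}
D(m_i)=u_ie_i+\bigl((1-l)z_i+l_{z_i}-1\bigr)D(l),
\end{equation}
and the second summand is supported on the coordinates $x$ and $y$.

Now let $\tau=(C,A_1,A_2)$ be a tile system, and consider the integer polynomials
\[ P(\xi)=\prod_{c\in C}(\xi-c),\qquad h_\nu(\xi,\eta)=\prod_{(c,c')\in C^2\setminus A_\nu}\bigl((\xi-c)^2+(\eta-c')^2\bigr) \]
for $\nu=1,2$. For $c,c'\in C$ we have $h_\nu(c,c')\neq 0$ if and only if $(c,c')\in A_\nu$. Define
\begin{equation}\label{eq:rho}
\begin{aligned}
\sigma&=h_1(l,l_a)\,h_2(l,l_b)\,u_0u_1u_2u_3u_4\,(au_1a^{-1})(bu_2b^{-1}),\\
\rho&=l_{z_4^2}\,\sigma .
\end{aligned}
\end{equation}
All the factors are polynomials in the $l_g$, so they commute. We write $\rho/u_i$ for the product obtained from $\rho$ by omitting the factor $u_i$, and set
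\[ s_0=-\rho/u_0,\qquad s_1=a-1,\qquad s_2=b-1,\qquad s_3=P(l). \]

\begin{defn}
The \emph{relator of $\tau$} is
\[ r_\tau=(s_0\cdot m_0)(s_1\cdot m_1)(s_2\cdot m_2)(s_3\cdot m_3)\,z_0, \]
where the dots denote the action of $\Lambda$ on $F^{(d-1)}/F^{(d)}$.
\end{defn}

By expanding the $s_i$ one computes from $\tau$ a word in $F^{(d-1)}z_0$ that represents $r_\tau$, and we denote this word by $r_\tau$ as well. We have
\begin{equation}\label{eq:Dr}
D(r_\tau)=e_0+\sum_{i=0}^3 s_iD(m_i),
\end{equation}
so that, by \eqref{eq:Dm},
\begin{equation}\label{eq:entries}
\begin{gathered}
D_0(r_\tau)=1-\rho,\qquad D_1(r_\tau)=(a-1)u_1,\qquad D_2(r_\tau)=(b-1)u_2,\\
D_3(r_\tau)=P(l)u_3,\qquad D_4(r_\tau)=0 .
\end{gathered}
\end{equation}
The entry $D_3$ imposes the alphabet $C$, and $D_0$ imposes the matching rules. The entries $D_1$ and $D_2$ carry these conditions over the plane, while $D_4$ is kept spare.

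In the next two lemmas $R$ is any normal subgroup of $F$ containing $F^{(d-1)}$, the integer $k\geq 0$ is arbitrary, and $H$, $M$, $B$ are as in \eqref{eq:setting}. Then $H$ is a quotient of $S_{n,d}$ and $B$ is a quotient of $\Lambda$, so the formulas above remain valid. We let $J$ be the right ideal of $B$ generated by $D_0(r_\tau),\dots,D_3(r_\tau)$.

\begin{lemma}\label{proper}
If $J\neq B$, then $\tau$ has a tiling. If moreover $F/R$ is finite, then $\tau$ has a periodic tiling.
\end{lemma}

\begin{proof}
Let $O$ be the subring of $B$ generated by the elements $l_g^{\pm1}$, $g\in F$. It is commutative and stable under conjugation by $F$. Let $v$ be the class of $1$ in the right module $B/J$. Its annihilator in $O$ is the proper ideal $\mathfrak a=J\cap O$.

Since $1-\rho\in\mathfrak a$, each factor of $\rho$ in \eqref{eq:rho} is invertible modulo $\mathfrak a$. In particular, from $P(l)u_3\in\mathfrak a$ we get $P(l)\in\mathfrak a$.

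We claim that $a\mathfrak aa^{-1}=\mathfrak a$. Put $u_1'=au_1a^{-1}$. As $(a-1)u_1\in J$, we have $vu_1=vau_1=vu_1'a$. For $f\in\mathfrak a$ it follows that
\[ vu_1(a^{-1}fa)=vu_1'fa=0,\qquad vu_1'(afa^{-1})=vu_1fa^{-1}=0 . \]
Both $u_1$ and $u_1'$ are invertible modulo $\mathfrak a$, so $a^{-1}fa$ and $afa^{-1}$ lie in $\mathfrak a$. This proves the claim. The same argument with $u_2$ gives $b\mathfrak ab^{-1}=\mathfrak a$.

Choose a maximal ideal $\mathfrak p$ of $O$ containing $\mathfrak a$, and let $g=a^ib^j$. By the invariance of $\mathfrak a$, both $P(l_g)$ and $1-g\rho g^{-1}$ belong to $\mathfrak p$. Thanks to the first, we may define $c(i,j)$ as the least element of $C$ that is congruent to $l_g$ modulo $\mathfrak p$. The second shows that $h_1(l_g,l_{ga})$ and $h_2(l_g,l_{gb})$ are not in $\mathfrak p$. Since $a$ and $b$ commute modulo $F^{(d-2)}$, we have $l_{ga}=l_{a^{i+1}b^j}$. The integers
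\[ h_1\bigl(c(i,j),c(i+1,j)\bigr)\qquad\text{and}\qquad h_2\bigl(c(i,j),c(i,j+1)\bigr) \]
are therefore non-zero, and $c$ is a tiling. The value $c(i,j)$ depends only on the class of $a^ib^j$ in $F/R$, so $c$ is periodic when $F/R$ is finite.
\end{proof}

\begin{lemma}\label{whole}
If $J=B$, then an automorphism of $H$ sends $r_\tau$ to $z_0$.
\end{lemma}

\begin{proof}
We pass through the element $r'=\bigl((\rho/u_4)\cdot m_4\bigr)r_\tau$. The three elements $r_\tau$, $r'$ and $z_0$ are congruent modulo $M$, and
\[ D(r')=D(r_\tau)+(\rho/u_4)D(m_4). \]
By hypothesis there is a column $\beta$, supported on the coordinates $z_0,\dots,z_3$, with $D(r_\tau)\beta=1$. The row $D(m_4)$ is supported on the coordinates $x,y,z_4$, so $D(r')\beta=1$ as well. Lemma \ref{transvection} gives an automorphism sending $r_\tau$ to $r'$.

By \eqref{eq:Dm} and \eqref{eq:entries} we have $D_0(r')=1-\rho$ and $D_4(r')=\rho$. Let $\beta'$ be the column with entries $1$ at $z_0$ and $z_4$, and $0$ elsewhere. Then $D(r')\beta'=1=D(z_0)\beta'$, and Lemma \ref{transvection} gives an automorphism sending $r'$ to $z_0$.
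\end{proof}

In the opposite direction, a tiling provides a module that obstructs unimodularity, even after $z_0$ has been set equal to $1$.

\begin{lemma}\label{obstruction}
If $\tau$ has a tiling, then $\bD(r_\tau)\in\bL^n$ is not unimodular.
\end{lemma}

\begin{proof}
In $\bL$ we have $z_0=1$, so \eqref{eq:Dm} reads $\bD(m_0)=u_0e_0$, and \eqref{eq:Dr} becomes
\[ \bD(r_\tau)=(1-\rho)e_0+\sum_{i=1}^3s_i\bD(m_i). \]
It is thus enough to show that the four elements
\begin{equation}\label{eq:four}
1-\rho,\qquad a-1,\qquad b-1,\qquad P(l)
\end{equation}
generate a proper right ideal of $\bL$.

Let $\Delta=\bG/\bG^{(d-2)}\cong S_{n-1,d-2}$. The retractions of $F$ onto $\langle x,y\rangle$ and $\langle z_1,z_2\rangle$ show that $l\neq1$ in $\bG$, and that the elements $a^ib^j$ of $\Delta$ are pairwise distinct. By the theorem of Magnus, $\bG^{(d-2)}$ embeds in a free module over the domain $\Z\Delta$. Hence the elements $l_g$, $g\in\Delta$, form a basis of a free abelian normal subgroup $T$ of $\bG$. Let $E$ be the subgroup of $\bG$ generated by $a$ and $b$. The endomorphism of $\bG$ that kills $x,y$ and fixes the other generators is trivial on $T$ and is the identity on $E$. So $U=TE$ is a semidirect product, and the elements \eqref{eq:four} lie in $\Z U$.

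Given a tiling $c$, we define a homomorphism $\chi\colon T\to\Q^\times$ on the basis of $T$, and extend it linearly to $\Z T$. First put $\chi(l_{a^ib^j})=c(i,j)$. Next put $\chi(l_g)=2$ for every remaining $g\in\Delta$ that is not of the form $a^ib^jz_4^2$. For $g=a^ib^j$, the polynomial $g\sigma g^{-1}$ involves only variables $l_h$ in which $h$ has $z_4$-exponent sum $0$ or $1$, so $\chi(g\sigma g^{-1})$ is already defined. It is non-zero: the factors coming from $h_1$ and $h_2$ do not vanish because $c$ is a tiling, and the others are products of terms $1-\chi(l_h)$ with $\chi(l_h)\geq 2$. We complete the definition by
\[ \chi(l_{gz_4^2})=\chi(g\sigma g^{-1})^{-1}\qquad(g=a^ib^j). \]
Then $\chi(g\rho g^{-1})=1$ and $\chi(gP(l)g^{-1})=0$ for all $g\in E$.

The formulas
\[ (f\cdot t)(g)=\chi(gtg^{-1})f(g),\qquad (f\cdot e)(g)=f(ge^{-1})\qquad(t\in T,\ e\in E) \]
define right actions of $T$ and $E$ on the space of all functions $f\colon E\to\Q$. They satisfy $(f\cdot e)\cdot t=(f\cdot ete^{-1})\cdot e$, so they make this space a right $\Z U$-module. The constant function $1$ is annihilated by the elements \eqref{eq:four}, which therefore generate a proper right ideal of $\Z U$. Finally, the projection $\bL\to\Z U$ that deletes the group elements outside $U$ is left $\Z U$-linear and fixes $1$. So the right ideal that these elements generate in $\bL$ is proper too.
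\end{proof}

\begin{thm}\label{main}
Let $d\geq 3$ and $n\geq 7$. For a tile system $\tau$ the following conditions are equivalent:
\begin{enumerate}
\item $\tau$ has no tiling;
\item $r_\tau$ is primitive in $S_{n,d}$;
\item $G(r_\tau)$ is isomorphic to $S_{n-1,d}$;
\item $G(r_\tau)$ can be generated by $n-1$ elements.
\end{enumerate}
\end{thm}

\begin{proof}
For $(1)\Rightarrow(2)$, take $R=F^{(d-1)}$ and $k=0$, so that $H=S_{n,d}$. Lemma \ref{proper} gives $J=B$, and Lemma \ref{whole} applies. Condition $(2)$ implies that $G(r_\tau)\cong G(z_0)\cong S_{n-1,d}$, and $(3)\Rightarrow(4)$ is clear. If $(4)$ holds, then $\bD(r_\tau)$ is unimodular by Lemma \ref{structure}, and $(1)$ follows from Lemma \ref{obstruction}.
\end{proof}

\begin{remark}
The hypothesis $d\geq 3$ is what provides a plane of independent conjugates $l_{a^ib^j}$ in $\Lambda$. For $d=2$ the ring $\Lambda$ is commutative and primitivity is decidable \cite{Rk91,Ti92}. Hence no computable choice of relators can make $(1)$ and $(2)$ equivalent in that case.
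\end{remark}

\section{Finite quotients and decision problems}

Together with Berger's theorem, Theorem \ref{main} already shows that the isomorphism problem is unsolvable. We now prove that neither the word problem nor the finite quotients are responsible for this.

\begin{prop}\label{residual}
For every tile system $\tau$ and every prime $p$, the group $G(r_\tau)$ is residually a finite $p$-group. In particular it is torsion-free. Moreover, there is an algorithm that decides, given $\tau$ and $w\in F$, whether $w$ is trivial in $G(r_\tau)$.
\end{prop}

\begin{proof}
Let $T\leq\bG$ be the free abelian group on the $l_g$, $g\in\Delta$, from the proof of Lemma \ref{obstruction}; its description did not use a tiling. Let $T_0$ be generated by all these basis elements except $l_{z_4^2}$. Both $\sigma$ and $\theta=P(l)u_3$ are non-zero elements of $\Z T_0$, and
\[ \Z T/(1-\rho)\cong\Z T_0[\sigma^{-1}] \]
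is a domain containing $\Z T_0$. Thus $\theta$ is not a zero divisor modulo $1-\rho$. Since $\bL$ is a free right $\Z T$-module, for $\mu\in\bL$ we obtain
\begin{equation}\label{eq:regular}
\mu\theta\in\bL(1-\rho)\quad\Longrightarrow\quad\mu\in\bL(1-\rho).
\end{equation}

Suppose that $w\in F$ is trivial in every finite $p$-quotient of $G(r_\tau)$. By Gruenberg's theorem $w\in\bR$. Consider the rings $B=(\Z/p^j\Z)[\Phi]$, where $j\geq 1$ and $\Phi$ is a finite $p$-quotient of $\bG$. By Gruenberg's theorem again, the maps $\bL\to B$ separate the elements of $\bL$. For each such $B$, Lemma \ref{structure} shows that $g\mapsto(D(g),g)$ induces a homomorphism from $G(r_\tau)$ to the finite $p$-group
\[ \bigl(B^n/B\,D(r_\tau)\bigr)\rtimes\Phi . \]
Hence $D(w)=\lambda_BD(r_\tau)$ in $B^n$, for some $\lambda_B\in B$.

By \eqref{eq:entries}, and because $\theta$ commutes with $\rho$, we have $D_0(w)\theta=D_3(w)(1-\rho)$ in every $B$, and so in $\bL$. By \eqref{eq:regular} there is $\lambda\in\bL$ with $D_0(w)=\lambda(1-\rho)$ in $\bL$. The element $\rho$ lies in the augmentation ideal of $B$, which is nilpotent, so $1-\rho$ is invertible in $B$. Therefore $\lambda_B$ is the image of $\lambda$. As this holds for every $B$, we get $\bD(w)=\lambda\bD(r_\tau)$, and $w$ is trivial in $G(r_\tau)$ by Lemma \ref{structure}.

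A group that is residually a finite $p$-group for two different primes is torsion-free. The last assertion follows by McKinsey's argument \cite{Mc43}. One enumerates the elements of $F^{(d)}\ncl{r_\tau}$, and at the same time the homomorphisms that kill $r_\tau$ from $F$ to finite groups of derived length at most $d$. Either $w$ appears in the first list, or it survives under a homomorphism in the second.
\end{proof}

\begin{prop}\label{genus}
If $\tau$ has no periodic tiling, then $G(r_\tau)$ and $S_{n-1,d}$ have the same finite quotients.
\end{prop}

\begin{proof}
Let $\Phi$ be a finite quotient of $G(r_\tau)$ or of $G(z_0)\cong S_{n-1,d}$. Let $R$ be the inverse image of $\Phi^{(d-1)}$ in $F$, and let $k=|\Phi|$. Then $R$ has finite index and contains $F^{(d-1)}$. Since $\Phi^{(d-1)}$ is abelian, the map $F\to\Phi$ factors through $H=F/R'R^k$. Thus $\Phi$ is a quotient of $H/\ncl{r_\tau}$ or of $H/\ncl{z_0}$. These two groups are isomorphic, by Lemmas \ref{proper} and \ref{whole}. They are quotients of $G(r_\tau)$ and of $G(z_0)$ respectively, so $\Phi$ is a quotient of both.
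\end{proof}

\begin{coro}\label{iso}
Let $d\geq 3$ and $n\geq 7$. There is a computable sequence of words $r_1,r_2,\dots$ in $F$ with the following properties:
\begin{enumerate}
\item each $G(r_j)$ is torsion-free and residually finite, and has the same finite quotients as $S_{n-1,d}$;
\item the word problem in $G(r_j)$ is solvable, uniformly in $j$;
\item the set of $j$ such that $G(r_j)\cong S_{n-1,d}$ is not recursive.
\end{enumerate}
In particular, the isomorphism problem is unsolvable for groups given by $n$ generators and one relation in the variety of soluble groups of derived length at most $d$.
\end{coro}

\begin{proof}
Fix an aperiodic tile system $\tau_0$, and let $\tau_1,\tau_2,\dots$ be an effective list of all tile systems. Let $\tau_j\times\tau_0$ be the system whose tiles are the pairs of tiles, renumbered by integers $\geq2$, with the matching rules imposed in both coordinates. It has no periodic tiling, and it has a tiling if and only if $\tau_j$ has one. Let $r_j$ be its relator. Properties (1) and (2) come from Propositions \ref{residual} and \ref{genus}, and (3) comes from Theorem \ref{main} and Berger's theorem. The last assertion holds because $S_{n-1,d}\cong G(z_0)$.
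\end{proof}

Conditions (2) and (4) of Theorem \ref{main} give two further consequences of Berger's theorem.

\begin{coro}\label{whitehead}
Let $d\geq 3$ and $n\geq 7$. No algorithm decides whether an element of $S_{n,d}$ is primitive. Hence none decides whether two elements of $S_{n,d}$ lie in the same orbit of its automorphism group. Furthermore, the least number of generators of $G(r)$ is not a computable function of $r$. \qed
\end{coro}

\begin{example}
Let $\tau_0$ be an aperiodic tile system. The group $G(r_{\tau_0})$ is torsion-free and residually finite, and its finite quotients are exactly the finite groups of derived length at most $d$ that can be generated by $n-1$ elements. Nevertheless it needs $n$ generators, and so it is not isomorphic to $S_{n-1,d}$.
\end{example}

\end{document}
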